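\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\X}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\D}{\mathsf D}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\Dm}{\mathsf D^-_{\mathrm{coh}}}
\newcommand{\G}{\mathsf G}
\newcommand{\W}{\mathbb W}
\newcommand{\Wb}{\mathbb W^{\mathrm b}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\git}[1]{/\!\!/_{#1}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
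\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A wall-crossing formula for cdgas]{A wall-crossing formula for cdgas with generators of any weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the derived categories of the two GIT quotients of an affine scheme by $\Gm$, over any field, with no condition on the singularities or on the weights of the equations. The kernel of Ballard, Diemer and Favero embeds both categories in a single window, and we determine the two complements. They consist of copies of the derived category of the derived fixed locus, and of correction terms generated by the residual categories of the two exceptional loci. The corrections vanish under the weight zero hypothesis of Chidambaram and Favero, and cannot be omitted in general. We also treat perfect complexes and bounded derived categories. When the attracting and repelling loci are Gorenstein over the fixed locus, we obtain a common generalization of VGIT wall-crossing and Orlov's theorem on graded singularity categories.
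\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal and Orlov conjectured that a flop of smooth varieties preserves the derived category, and that a flip makes it smaller \cite{BO}. Locally over its base, a flip or flop is the passage between the two GIT quotients of an affine scheme $Y$ by $\Gm$. If $Y$ is smooth, grade restriction windows describe the change completely: the two categories differ by copies of the derived category of the fixed locus \cite{Seg,BFK,HL1}. The schemes $Y$ arising in birational geometry, however, are usually singular.

For singular $Y$, Ballard, Diemer and Favero constructed a derived Fourier--Mukai kernel $Q$ \cite{BDF}. Chidambaram and Favero studied it by resolving $k[Y]$ by a semi-free commutative differential graded algebra (cdga) $R$ over a smooth ring $T$. They extended the smooth picture under the hypothesis that \emph{every generator of $R$ over $T$ has weight zero} \cite[Theorems 1.3 and 1.4]{CF}. This requires the equations of $Y$, and all the higher generators of its Koszul--Tate resolution, to be invariant.

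In this paper we remove that hypothesis. The conclusion has to change, since one equation of non-zero weight can produce a flop whose two sides have inequivalent categories of perfect complexes (Example~\ref{ex:flop}). The general formula has one more term on each side, and we compute these terms from the exceptional loci.

\subsection{Windows}

Let $T$ be a smooth, finitely generated, $\mathbb Z$-graded algebra over a field $k$. Let $R$ be a semi-free cdga over $T$, with generators of negative cohomological degree and arbitrary weights. Write $\X$ for the associated dg-scheme, $\D(R)$ for the derived category of graded dg-modules, and $j_\pm:\X\git\pm\to[\X/\Gm]$ for the two GIT quotient stacks. Let $\Gamma_\pm$ be local cohomology along the complement of $\X\git\pm$. The attracting, repelling and fixed loci are given by
\[
B^+=R/(R_{<0}),\qquad B^-=R/(R_{>0}),\qquad F=R/(R_{\neq0}).
\]
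Put $\bZ=\Spec F$. The \emph{exceptional locus} $\bP^\pm\subset\X\git\pm$ is the closed dg-substack defined by $B^\pm$.

In \cite{CF} the windows are governed by the sums $\mu_+$ and $\mu_-$ of the positive and of the negative cotangent weights of $\Spec T$ along its fixed locus. We use instead
\[
\eta_+=-(\text{the highest weight of }\Gamma_+R),\qquad \eta_-=\text{the lowest weight of }\Gamma_-R .
\]
If $\bZ$ is empty there is no wall, so we assume that it is not. \emph{We assume throughout that $\eta_+$ and $\eta_-$ are finite.} By Lemma~\ref{lem:eta}, this holds whenever $R$ resolves an affine scheme or is a Koszul complex. It also holds under the weight zero hypothesis, where $\eta_\pm=|\mu_\pm|$.

Our window imposes one condition from each side of the wall. For $\ell\in\mathbb Z$, set
\[
\W_\ell=\{M\in\D(R):\ \Gamma_+M\text{ has weights}<0,\ \ \Gamma_-M\text{ has weights}\ge\ell\}.
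\]
Let $\cA^\pm_\ell\subset\D(B^\pm)$ consist of the modules which lie in $\W_\ell$ when viewed over $R$. For $\ell\geq0$ this is a familiar category (Lemma~\ref{lem:res}):
\[
\cA^\pm_\ell\simeq\{G\in\D(\bP^\pm):\ R\Gamma(G(i))=0\text{ for }0\le i<\ell\}.
\]
We call $\cA^\pm:=\cA^\pm_{\eta_\pm}$ the \emph{residual category} of $\bP^\pm$. For a Fano variety of index $\eta_\pm$ it is the usual Kuznetsov component, and for a weighted projective space it is zero.

\subsection{Wall-crossing for arbitrary weights}

After reversing the grading if necessary, we may suppose that $\delta:=\eta_+-\eta_-\ge0$.

\begin{thm}\label{thm:main}
The window $\W=\W_{\eta_-}$ has the following properties.
\begin{enumerate}
\item There are semi-orthogonal decompositions
\[
\big\langle\,\cE^-,\ \D(\X\git+)\,\big\rangle\;=\;\W\;=\;\big\langle\,\cE^+,\ \underbrace{\D(\bZ),\dots,\D(\bZ)}_{\delta},\ \D(\X\git-)\,\big\rangle .
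\]
The categories $\D(\X\git\pm)$ are embedded by the kernel $Q$ and a twist of its transpose.
\item The category $\cE^\pm$ is the smallest triangulated subcategory of $\D(R)$ which is closed under sums and products and contains the image of $\cA^\pm$. In particular, $\cE^\pm=0$ if and only if $\cA^\pm=0$.
\item The category $\W$ is compactly generated. Its category $\W^\omega$ of compact objects has two filtrations by thick subcategories. Up to direct summands, their successive quotients are
\[
\Perf(\X\git+),\ (\cE^-)^\omega\qquad\text{and}\qquad\Perf(\X\git-),\ \underbrace{\Perf(\bZ),\dots,\Perf(\bZ)}_{\delta},\ (\cE^+)^\omega .
\]
\end{enumerate}
\end{thm}

One can read (1) as a categorical form of the scissor relation $[\X\git+]+[\bP^-]=[\X\git-]+[\bP^+]$, with the copies of $\bZ$ common to both sides cancelled.

Each half of the weight zero hypothesis removes one correction term.

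\begin{cor}\label{cor:CF}
Suppose, as in \cite{CF}, that the fixed locus of $\Spec T$ is connected.
\begin{enumerate}
\item If no generator of $R$ over $T$ has negative weight, then
\[
\D(\X\git+)=\langle\cE^+,\D(\bZ),\dots,\D(\bZ),\D(\X\git-)\rangle,
\]
and the wall-crossing functor embeds $\Perf(\X\git-)$ fully faithfully in $\Perf(\X\git+)$.
\item If all generators have weight zero, then $\delta=\mu_++\mu_-$ and
\[
\Perf(\X\git+)=\langle\Perf(\bZ),\dots,\Perf(\bZ),\Perf(\X\git-)\rangle .
\]
\end{enumerate}
In both cases there are $\delta$ copies of the fixed locus.
\end{cor}

Part (2) contains \cite[Theorem 1.3]{CF}. Over a field, it also extends \cite[Theorem 1.4]{CF} from polynomial rings to all smooth $T$.

\subsection{Bounded derived categories}

Suppose now that $R$ is \emph{of finite type}, meaning that it has finitely many generators in each cohomological degree. A superscript $\mathrm b$ selects the objects with bounded coherent cohomology.

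\begin{thm}\label{thm:bdd}
Let $\ell\le\min(\eta_+,\eta_-)$. Assume either that $\ell\le0$, or that $B^+$ and $B^-$ have finite Tor-dimension over $F$. Then both functors
\[
\Db(\X\git+)\xleftarrow{\ j_+^*\ }\Wb_\ell\xrightarrow{\ j_-^*\ }\Db(\X\git-)
\]
are Verdier localizations, and the kernel of $j_\pm^*$ is the thick subcategory generated by the image of $\cA_\ell^{\mp,\mathrm b}$. Consequently,
\[
\Db(\X\git+)/\langle\cA_\ell^{+,\mathrm b}\rangle\;\simeq\;\Db(\X\git-)/\langle\cA_\ell^{-,\mathrm b}\rangle .
\]
\end{thm}

The first alternative places no condition on the singularities. For instance, if $\eta_\pm\ge0$ one can take $\ell=0$, and the kernels are generated by $\Db(\bP^\mp)$.

In the Gorenstein case the corrections can be absorbed into categories whose definition involves no window. Let $\cU^\pm\subset\Db(R)$ be the thick subcategory generated by the modules $(B^\pm\otimes_FN)(i)$, for $N\in\Db(\bZ)$ and $i\in\mathbb Z$. Set $\cC^\pm=\Db(R)/\cU^\mp$.

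\begin{thm}\label{thm:gor}
Assume that $B^+$ and $B^-$ are Gorenstein over $F$ (Definition~\ref{def:gor}). Then
\[
\cC^+=\big\langle\,\cC^-,\ \underbrace{\Db(\bZ),\dots,\Db(\bZ)}_{\delta}\,\big\rangle ,
\]
and $j_\pm^*:\cC^\pm\to\Db(\X\git\pm)$ is a Verdier localization. If $R$ has bounded cohomology, this localization is crepant, in the sense that it is bijective on morphisms to and from perfect $R$-modules.
\end{thm}

If $R$ resolves a connected, positively graded Gorenstein ring, then $\cC^+$ is the bounded derived category of its $\operatorname{Proj}$ stack and $\cC^-$ is its graded singularity category. The decomposition is then Orlov's \cite{Orl}.

\subsection{Applications to singular VGIT problems}

Theorem~\ref{thm:main} applies to every affine $\Gm$-scheme $Y$ of finite type with a fixed point, through a Koszul--Tate resolution. If $Y$ is Gorenstein with $\omega_Y\cong\cO_Y(-d)$, then $\delta=d$ (Proposition~\ref{prop:num}). Every Calabi--Yau wall-crossing therefore satisfies
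\[
\langle\cE^-,\D(Y\git+)\rangle=\langle\cE^+,\D(Y\git-)\rangle .
\]
Theorem~\ref{thm:gor} covers complete intersections in affine space with equations of any weights, and also schemes which are not complete intersections (Section~\ref{sec:app}).

These results have two limits. They do not prove the Bondal--Orlov conjecture, because we do not know how to cancel $\cE^+$ against $\cE^-$ when both quotients are smooth. Also, Theorem~\ref{thm:bdd} says nothing when $\ell>0$ and the Tor-dimension is infinite.

\subsubsection{Comparison with the literature}

The embedding of \emph{one} GIT quotient in the equivariant category is known for arbitrary singularities \cite{BDF,CF,HL2,Ye2}. We take weight truncation, and its use together with local cohomology, from Halpern-Leistner \cite{HL2} and Yeung \cite{Ye2}.

The comparisons of the two quotients that we know all need more. The window theorems of \cite{HL2} for perfect and for bounded complexes require, respectively, a regularly embedded stratum, and quasi-smoothness with a weight condition on the obstruction spaces. Yeung obtains embeddings and equivalences on the assumption that his decompositions restrict to perfect complexes \cite{Ye2}. Toda treats quasi-smooth stacks without the weight condition, using singular support quotients \cite{Tod}. For complete intersections, Theorem~\ref{thm:gor} is a close relative of his theorem. The results of Halpern-Leistner and Toda apply to much more general stacks than ours. What is new here is a two-sided formula, with identified corrections, that needs no regularity, quasi-smoothness or weight hypothesis.

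For blow-ups, localization theorems with kernel generated from the exceptional divisor are due to Efimov \cite{Efi}; see also Kuznetsov and Shinder \cite{KS}. They are the model for Theorem~\ref{thm:bdd}. The role of the residual category and the notion of crepancy go back to Kuznetsov \cite{Kuz}. The proof of Theorem~\ref{thm:gor} follows the strategy of \cite{Orl}, which Brown and Sridhar extended to connected dg-algebras \cite{BS}.

\subsection{Outline of the paper}

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:Q} identifies $Q$ with weight truncation and derives the properties of $B^\pm$ that we need. Theorem~\ref{thm:main} and Corollary~\ref{cor:CF} are proved in Section~\ref{sec:win}, and Theorems~\ref{thm:bdd} and~\ref{thm:gor} in Section~\ref{sec:bdd}. Section~\ref{sec:app} contains applications and examples.

\section{Setup}\label{sec:setup}

\subsection{Notation}

As an algebra, $R=T[\mathbf e]$ is polynomial on the even generators and exterior on the odd ones. Weights are lower indices, and $M(n)_i=M_{n+i}$. Thus $R(-i)$ is generated in weight $i$, and $R\Hom(R(-i),M)=M_i$. We write $\wt M<p$ if $M_i$ is acyclic for all $i\ge p$, and similarly for other inequalities.

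All functors are derived. Unadorned $\otimes$ and $\uHom$ are over $R$, and $\uHom$ is the graded internal Hom. The category $\D(\bZ)$ is the derived category of dg-modules over $F$, placed in weight zero. In a decomposition $\langle\mathcal T_1,\mathcal T_2\rangle$ there are no morphisms from $\mathcal T_2$ to $\mathcal T_1$.

Reversing the grading exchanges $+$ and $-$. Each lemma and proposition below therefore has a mirror image, which we use freely. None of them assumes $\delta\geq0$.

\subsection{GIT problem}

Choose homogeneous generators $\mathbf x=(x_1,\dots,x_l)$ of the ideal $(T_{>0})$, of positive weight. Choose $\mathbf y=(y_1,\dots,y_r)$ for $(T_{<0})$ in the same way. Then $\X\git+$ and $\X\git-$ are the complements of $V(\mathbf x)$ and $V(\mathbf y)$ in $[\X/\Gm]$.

Let $K_n$ be the Koszul complex of $R$ on $x_1^n,\dots,x_l^n$. The functor $j_{+*}$ is fully faithful, and we have a triangle and isomorphisms
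\[
\Gamma_+M\to M\to j_{+*}j_+^*M,\qquad \Gamma_+M=\Gamma_+R\otimes M=\hocolim_nK_n^\vee\otimes M .
\]
We call $M$ \emph{$\mathbf x$-torsion} if $j_+^*M=0$. This means that each $x_i$ acts locally nilpotently on $H^*(M)$, so it holds if the weights of $M$ are bounded above. The category $\Perf(\X\git+)$ is the thick closure of the objects $j_+^*R(i)$, and is the category of compact objects of $\D(\X\git+)$.

\begin{lem}\label{lem:serre}
If $H^*(M)$ is finitely generated over $T$, then the weights of $\Gamma_+M$ are bounded above, and each $H^*(\Gamma_+M)_i$ is finitely generated over $T_0$.
\end{lem}

\begin{proof}
After enlarging $\mathbf x$ and $\mathbf y$, write $T$ as a quotient of a polynomial ring $U=k[\mathbf x,\mathbf y,\mathbf z]$, with $\mathbf z$ of weight zero. Then $M$ is perfect over $U$. The complex $\Gamma_+U$ is a shift of $(x_1\cdots x_l)^{-1}k[\mathbf x^{-1},\mathbf y,\mathbf z]$. Its weights are bounded above, and it is finite over $k[\mathbf z]$ in each weight.
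\end{proof}

\subsection{Coherent objects}

Let $R$ be of finite type. Write $\Dm(R)$ for the modules whose cohomology is bounded above and finitely generated over $T$ in each degree. Such a module has a semi-free resolution with finitely many generators in each degree, and it is perfect if it has finite Tor-dimension \cite[\S7.2.4]{Lur}. In particular,
\begin{equation}\label{eq:colim}
\Hom(M,\Gamma_+N)=\colim_n\Hom(M,K_n^\vee\otimes N)\qquad\text{for }M\in\Dm(R),\ N\in\Db(R).
\end{equation}
In the same way, any map $M\to j_{+*}j_+^*N$ factors through some $\cone(K_n^\vee\otimes N\to N)$. Hence the functor
\begin{equation}\label{eq:quot}
\Db(R)/(\mathbf x\text{-torsion objects})\longrightarrow\Db(\X\git+)
\end{equation}
is fully faithful. Since coherent sheaves extend, it is an equivalence.

\section{The kernel $Q$}\label{sec:Q}

\subsection{$Q$ as weight truncation}

Let $\G_{\ge p}\subset\D(R)$ be the localizing subcategory generated by the $R(-i)$ with $i\ge p$. Its right orthogonal consists of the modules with weights $<p$. So there are functorial triangles
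\[
L_{\ge p}M\to M\to S_{<p}M,\qquad L_{\ge p}M\in\G_{\ge p},\quad\wt S_{<p}M<p ,
\]
and both functors preserve sums. If $M$ has cohomology in degrees $\le n$, then $L_{\geq p}M$ can be built by attaching cells in degrees $\le n$. Thus both functors are right t-exact. We define $\G_{\le q}$, $L_{\le q}$ and $S_{>q}$ symmetrically.

For $M\in\G_{\ge p}$, checking on generators gives
\begin{equation}\label{eq:wt}
\wt N\ge c\ \Rightarrow\ \wt(M\otimes N)\ge c+p,\qquad\quad \wt N\le c\ \Rightarrow\ \wt\uHom(M,N)\le c-p .
\end{equation}

\begin{lem}\label{lem:ideal}
For every $n$, the dg-ideal $I_n=(R_{\ge n})$ lies in $\G_{\ge n}$. Hence $L_{\ge n}R=I_n$.
\end{lem}

\begin{proof}
We may assume $n\ge1$. We first claim that $(I_n\otimes N)_0=0$ for each graded $H^0(R)$-module $N$ with weights $>-n$.

The bar complex computing $I_n\otimes N$ is a double complex lying in one quadrant, so it is enough to prove the claim after forgetting the differential of $R$. We may also localize at a maximal ideal $\mathfrak m$ of $T_0$. If $1=\sum x_it_i$, then the $t_i$ may be taken of negative weight. They act locally nilpotently on $N$, so $N=0$.

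Otherwise $\mathfrak m+T_{\ne0}$ is the unique maximal homogeneous ideal of $T$. The subscheme $V(\mathbf x)$ is smooth \cite{BB}, so a minimal generating subset $\mathbf x'$ of $\mathbf x$ is Koszul-regular. Let $P$ be the free graded-commutative $k$-algebra on $\mathbf x'$ and the generators $e_i$ of positive weight. Then $\Tor^P_{>0}(k,R)=0$, and $k\otimes_PR$ has weights $\le0$. Filtering by weight shows that $(P/P_{\ge n})\otimes_PR$ has no higher Tor and has weights $<n$. Therefore $I_n=P_{\ge n}\otimes_PR$, and $I_n\otimes N=P_{\ge n}\otimes_PN$. Now $P_{\ge n}$ has a free resolution with generators of weight $\ge n$, which proves the claim.

Let $C=S_{<n}I_n$, which is cohomologically bounded above. By the claim and \eqref{eq:wt}, $(C\otimes N)_0=0$ for all $N$ as above. Suppose $C\ne0$. Let $H$ be its top cohomology, and let $N$ be the graded $k$-dual of $H$, which has weights $>-n$. Evaluation gives a non-zero functional on the top cohomology of $(C\otimes N)_0$. This is a contradiction.
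\end{proof}

If $R$ is of finite type, the lemma and right t-exactness show that $L_{\ge p}$ and $S_{<p}$ preserve $\Dm(R)$.

Recall from \cite{CF} that $Q\subset R[u,u^{-1}]$ is the subalgebra generated by $u$ and the elements $\pi(f)=f$ and $\sigma(f)=fu^{i}$, for $f\in R_i$. These have bidegrees $(-1,1)$, $(i,0)$ and $(0,i)$. Its transform is $\Phi_Q(M)=(M\otimes_\pi Q)_{(0,*)}$, with $R$ acting through $\sigma$. The inclusion $Q\subset R[u,u^{-1}]$ induces a map $\Phi_Q\to\operatorname{Id}$.

\begin{prop}\label{prop:Q}
We have $\Phi_Q\cong L_{\ge0}$. The transposed kernel induces $L_{\le0}$.
\end{prop}

\begin{proof}
The module $\Phi_Q(R(n))=Q_{(n,*)}$ is spanned by the elements $\pi(f)\sigma(g)u^{m}$ with $m\geq0$ and $f\in R_{n+m}$. So it is the submodule $I_n(n)\subset R(n)$. It lies in $\G_{\ge0}$ by Lemma~\ref{lem:ideal}, and the quotient has weights $<0$. These two properties pass from the generators $R(n)$ to all of $\D(R)$, and they characterize $L_{\ge0}$. Transposing $Q$ amounts to reversing the grading.
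\end{proof}

We set
\[
\Phi_p^+=L_{\ge p}\,j_{+*},\qquad\Phi^-_q=L_{\le q}\,j_{-*}.
\]
Thus $\Phi_0^+$ is the window functor $\Phi_{Q_+}$ of \cite{CF}, and changing $p$ conjugates it by a twist.

\subsection{The attracting and repelling loci}

Since $B^-=R/I_1$, Lemma~\ref{lem:ideal} gives $B^-\in\G_{\ge0}$. Likewise $B^+\in\G_{\le0}$. Applying \eqref{eq:wt} to $I_1$ gives the following.

\begin{lem}\label{lem:ext}
If $\wt M\le c$, then $\uHom(B^-,M)\to M$ is an isomorphism in weights $\ge c$. If $\wt M\ge c$, then $M\to M\otimes B^-$ is an isomorphism in weights $\le c$.\qed
\end{lem}

The cdga $B^-$ is semi-free over the smooth ring $T/(\mathbf x)$, so our results apply to it too. For $B^-$ we have $\Gamma_+=\operatorname{Id}$ and $\eta_+=0$. Its $\eta_-$ equals that of $R$, by Lemma~\ref{lem:ext} applied to $\Gamma_-R$. Since $B^-$ has weights $\le0$, its functor $L_{\le q}$ takes a module $N$ to the submodule $N_{\le q}$.

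We write $\iota_*:\D(B^\pm)\to\D(R)$ for restriction of scalars. Because $B^-\in\G_{\ge0}$, we have
\begin{equation}\label{eq:commute}
S_{<p}\,\iota_*\cong\iota_*S_{<p}\qquad\text{on }\D(B^-).
\end{equation}

The weight zero part of $B^\pm$ is $F$. For $N\in\D(\bZ)$, put $\Delta_i^\pm N=(B^\pm\otimes_FN)(-i)$. The module $\Delta^-_iN$ lies in $\G_{\ge i}$, has weights $\le i$, and equals $N$ in weight $i$.

\begin{lem}\label{lem:peel}
The functor $\Delta_i^-:\D(\bZ)\to\D(R)$ is fully faithful, with right adjoint $\rho_iM=\uHom(B^-,M)_i$. If $\wt\Gamma_+M\le i$, then $\rho_iM\cong(\Gamma_+M)_i$, and the cone $M'$ of the counit $\Delta_i^-\rho_iM\to M$ satisfies $\wt\Gamma_+M'<i$.
\end{lem}

\begin{proof}
The adjunction is formal. Since $B^-$ is $\mathbf x$-torsion, $\rho_iM=\rho_i\Gamma_+M$. So the formula for $\rho_iM$ follows from Lemma~\ref{lem:ext}. Applied to $\Delta_i^-N$, it shows that the unit is an isomorphism. Hence $\rho_iM'=0$. As $\wt\Gamma_+M'\le i$, the formula gives $(\Gamma_+M')_i=0$.
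\end{proof}

The next lemma justifies the standing assumption, and its proof does not use it.

\begin{lem}\label{lem:eta}
The number $\eta_-$ is finite if $H^*(R)$ is finitely generated over $T$, or if no generator $e_i$ has negative weight. In the second case, if the fixed locus of $\Spec T$ is connected, then $\eta_-=-\mu_-$, and the $B^-$-module $F$ lies in $\G_{\ge-\eta_-}$.
\end{lem}

\begin{proof}
We have $\Gamma_-R\ne0$, since $\Gamma_-R\otimes F=F$. In the first case its weights are bounded below by Lemma~\ref{lem:serre}. In the second case $R$ lies in $\G_{\ge0}$ as a $T$-module, and we apply \eqref{eq:wt} to $\Gamma_-R=R\otimes_T\Gamma_-T$.

Let $\bar T=T/(\mathbf x,\mathbf y)$. By \cite{BB}, $T/(\mathbf x)\cong\Sym_{\bar T}V$ for a graded projective module $V$ whose weights are negative with sum $\mu_-$. In the second case it follows that $B^-=F\otimes_{\bar T}\Sym V$. So the lowest weight of $\Gamma_-B^-$ is $-\mu_-$. The Koszul resolution $B^-\otimes_{\bar T}\Lambda^\bullet V$ of $F$ has generators of weight $\ge\mu_-$.
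\end{proof}

\section{Windows and wall-crossings}\label{sec:win}

\subsection{Defining windows}

To keep the symmetry between the two sides, we let both bounds vary.

\begin{defin}
For $p,q\in\mathbb Z$, put $\ell=q-p+1$ and
\[
\W[p,q]=\{M\in\D(R):\ \wt\Gamma_+M<p,\ \ \wt\Gamma_-M>q\}.
\]
Let $\cE^\mp[p,q]$ be the kernel of $j_\pm^*$ on $\W[p,q]$. Let $\cA^\pm[p,q]\subset\D(B^\pm)$ be the preimage of $\W[p,q]$ under $\iota_*$.
\end{defin}

A subscript $\ell$ abbreviates $[0,\ell-1]$. We allow $\ell\le0$, and note that $\W_\ell$ shrinks as $\ell$ grows. Explicitly, $\cE^-[p,q]$ and $\cA^-[p,q]$ are both defined by the conditions $\wt M<p$ and $\wt\Gamma_-M>q$, over $R$ and over $B^-$ respectively.

We use Neeman's localization theorem \cite[Theorem 2.1]{Nee} in the following form. Let $\mathcal T$ be compactly generated, and let $\mathcal T_2$ be the localizing subcategory generated by a set of compact objects. Then $\mathcal T=\langle\mathcal T_2^\perp,\mathcal T_2\rangle$, the category $\mathcal T_2^\perp$ is compactly generated, and $\mathcal T^\omega/\mathcal T_2^\omega\to(\mathcal T_2^\perp)^\omega$ is an equivalence up to direct summands.

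\begin{lem}\label{lem:cpt}
The categories $\W[p,q]$ and $\cE^\pm[p,q]$ are compactly generated, and closed under sums and products in $\D(R)$.
\end{lem}

\begin{proof}
We claim that $\wt\Gamma_+M<p$ if and only if $\wt\uHom(K_1,M)<p$. One direction is \eqref{eq:wt}, since $K_1$ is $\mathbf x$-torsion and lies in $\G_{\ge0}$. For the other, $K_n$ is a finite extension of modules $K_1(-i)$ with $i\ge0$, and $\Gamma_+M=\hocolim\uHom(K_n,M)$.

So the condition $\wt\Gamma_+M<p$ says that $M$ is right orthogonal to the $K_1(-i)$ with $i\ge p$. The condition $\wt M<p$ says the same for the $R(-i)$. Each category in the statement is thus the right orthogonal of a set of compact objects.
\end{proof}

The link between the two sides of the wall is the following consequence of \eqref{eq:wt}, applied to $\Gamma_-M=M\otimes\Gamma_-R$:
\begin{equation}\label{eq:key}
\text{if }\ell\le\eta_-\text{ and }M\in\G_{\ge p},\text{ then }\wt\Gamma_-M\geq p+\eta_->q .
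\end{equation}
In particular, if $\ell\le\eta_-$, then $S_{<p}$ preserves the condition $\wt\Gamma_-M>q$.

\begin{prop}\label{prop:emb}
The functor $\Phi_p^+$ is fully faithful, with image $\{M\in\G_{\ge p}:\wt\Gamma_+M<p\}$. If $\ell\le\eta_-$, then it is left adjoint to $j_+^*:\W[p,q]\to\D(\X\git+)$, it sends perfect objects to compact objects of $\W[p,q]$, and
\[
\W[p,q]=\langle\cE^-[p,q],\ \Phi_p^+\D(\X\git+)\rangle .
\]
\end{prop}

\begin{proof}
The first statement is known \cite{CF,HL2,Ye2}, and we recall the argument. The module $S_{<p}j_{+*}G$ has weights $<p$, so it is $\mathbf x$-torsion. Hence $j_+^*\Phi^+_pG=G$, and $\Gamma_+\Phi_p^+G=S_{<p}j_{+*}G[-1]$ has weights $<p$. If $\wt\Gamma_+M<p$, then $M\to j_{+*}j_+^*M$ is an isomorphism in weights $\ge p$. Therefore $\Phi_p^+j_+^*M=L_{\ge p}M$, and
\[
\Hom(\Phi_p^+G,M)=\Hom(\Phi_p^+G,j_{+*}j_+^*M)=\Hom(G,j_+^*M).
\]
This gives full faithfulness and the image.

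If $\ell\le\eta_-$, the image lies in $\W[p,q]$ by \eqref{eq:key}. The displayed formula is then the asserted adjunction, and the decomposition follows. Compact objects are preserved because $j_+^*$ preserves sums.
\end{proof}

\begin{prop}\label{prop:step}
If $\ell\le\eta_+$, then
\[
\W[p,q-1]=\langle\W[p,q],\ \Delta_q^+\D(\bZ)\rangle,\qquad\cE^+[p,q-1]=\langle\cE^+[p,q],\ \Delta_q^+\D(\bZ)\rangle .
\]
In both decompositions, $\Delta_q^+$ sends perfect objects to compact objects.
\end{prop}

\begin{proof}
The module $\Delta_q^+N$ has weights $\ge q$, so it is $\mathbf y$-torsion. It lies in $\G_{\le q}$, so $\wt\Gamma_+\Delta_q^+N\le q-\eta_+<p$. Thus it belongs to $\cE^+[p,q-1]$. By the mirror of Lemma~\ref{lem:peel}, $\Delta_q^+$ is fully faithful, and on $\W[p,q-1]$ its right adjoint has underlying complex $(\Gamma_-M)_q$. This adjoint preserves sums, and its kernel is $\W[p,q]$.
\end{proof}

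\begin{rem}
The bounds on $\ell$ are sharp. The module $\Delta_q^+F$ lies in $\W[p,q-1]$ only if $\ell\le\eta_+$. If $\eta_+\ge1$, then $\Phi_p^+j_+^*R(-p)=R(-p)$, and this lies in $\W[p,q]$ only if $\ell\le\eta_-$.
\end{rem}

\subsection{The correction terms}

\begin{lem}\label{lem:res}
If $\ell\ge0$, restriction to $\bP^-$ is an equivalence
\[
\cA^-[p,q]\simeq\{G\in\D(\bP^-):\ R\Gamma(G(i))=0\text{ for }p\le i\le q\}.
\]
If $R$ is of finite type, it identifies the bounded coherent objects on the two sides.
\end{lem}

\begin{proof}
Apply the mirror of Proposition~\ref{prop:emb} to $B^-$. It shows that $G\mapsto N=(j_{-*}G)_{\le q}$ is an equivalence from $\D(\bP^-)$ to the modules with $\wt N\le q$ and $\wt\Gamma_-N>q$. These include $\cA^-[p,q]$, since $p-1\le q$. For $i\le q$ we have $N_i=R\Gamma(G(i))$, so the condition $\wt N<p$ is the stated vanishing.

If $G=j_-^*M$ with $M\in\Db(B^-)$, then $N$ is the cone of $(\Gamma_-M)_{\le q}\to M_{\le q}$. This lies in $\Db(B^-)$ by Lemma~\ref{lem:serre}.
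\end{proof}

\begin{prop}\label{prop:gen}
Let $\ell\le\eta_-$. For $i>q$, the $B^-$-module $E_i=S_{<p}(F(-i))$ lies in $\cA^-[p,q]$. The category $\cE^-[p,q]$ is the smallest triangulated subcategory of $\D(R)$ which is closed under sums and products and contains these $\iota_*E_i$.
\end{prop}

\begin{proof}
Write $S=S_{<p}$. The first claim follows from \eqref{eq:key} for $B^-$. Let $\mathcal L$ be the subcategory described. By Lemma~\ref{lem:cpt}, $\mathcal L\subset\cE^-[p,q]$.

Conversely, let $M\in\cE^-[p,q]$. If $y\in T$ has weight $-d<0$, then every twist of $R[y^{-1}]=\hocolim_mR(-md)$ lies in $\G_{\ge p}$. Hence so does every $R[y^{-1}]$-module, and so does the \v Cech complex $j_{-*}j_-^*M$. It follows that
\[
M=SM\cong S\Gamma_-M .
\]
The module $N=\Gamma_-M$ has weights $>q$, and each of its cohomology classes is killed by a power of $\mathfrak n=(\mathbf x,\mathbf y)$. We show that $SN\in\mathcal L$ for every $N$ with these two properties.

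If $N$ is concentrated in one degree, filter it by the annihilators of the powers of $\mathfrak n$. The quotients are $H^0(F)$-modules with weights $>q$. So $N$ lies in the localizing subcategory generated by the $F(-i)$ with $i>q$, and $SN\in\mathcal L$ by \eqref{eq:commute}. The same then holds for bounded $N$. If $N$ is bounded above, then $SN=\holim_mS\tau^{\ge-m}N$, because $S$ is right t-exact. In general, $SN=\hocolim_mS\tau^{\le m}N$.
\end{proof}

\subsection{Wall-crossings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\cE^\pm=\cE^\pm_{\eta_\pm}$. Since $\eta_-\le\eta_+$, Proposition~\ref{prop:emb} and its mirror both apply to $\W=\W[0,\eta_--1]$. They give
\[
\langle\cE^-,\ \Phi_0^+\D(\X\git+)\rangle=\W=\langle\cE^+_{\eta_-},\ \Phi^-_{\eta_--1}\D(\X\git-)\rangle .
\]
Proposition~\ref{prop:step}, with $p=0$ and $q=\eta_-,\dots,\eta_+-1$, gives
\[
\cE^+_{\eta_-}=\langle\cE^+,\ \Delta^+_{\eta_+-1}\D(\bZ),\dots,\Delta^+_{\eta_-}\D(\bZ)\rangle .
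\]
With Proposition~\ref{prop:Q}, this proves (1). Part (2) follows from Proposition~\ref{prop:gen} and its mirror, since $\iota_*\cA^\pm\subset\cE^\pm$ and $\iota_*$ kills no non-zero object. Finally, at each step the component split off on the right is generated by objects compact in the category being decomposed. So (3) follows from Lemma~\ref{lem:cpt} and Neeman's theorem.
\end{proof}

The projections between the two geometric components are
\[
\Phi_+^{\mathrm{wc}}=j_-^*\Phi_0^+,\qquad\Phi_-^{\mathrm{wc}}=j_+^*\Phi^-_{\eta_--1}.
\]
Up to twists, these are the wall-crossing functors of \cite{CF}.

\begin{cor}
Suppose $\delta=0$. For each $G\in\D(\X\git\pm)$ there is a functorial triangle
\[
\Phi_\mp^{\mathrm{wc}}\Phi_\pm^{\mathrm{wc}}G\to G\to j_\pm^*C,\qquad C\in\cE^\pm .
\]
\end{cor}

\begin{proof}
Embed $G$ in $\W$, decompose it using the other side of the wall, and apply $j_\pm^*$.
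\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CF}]
In case (1), Lemma~\ref{lem:eta} gives $S_{<0}(F(-i))=0$ for $i\ge\eta_-$. So $\cE^-=0$ by Proposition~\ref{prop:gen}, and $j_+^*:\W\to\D(\X\git+)$ is an equivalence. The claims now follow from Theorem~\ref{thm:main}.

In case (2) we also have $\cE^+=0$, and $\eta_\pm=|\mu_\pm|$. Moreover $B^+=R\otimes_TT/(\mathbf y)$ is a perfect $R$-module. So every component of the decomposition in (1) is generated by objects of $\Perf(\X\git+)$, and the decomposition restricts to compact objects.
\end{proof}

\section{Bounded derived categories}\label{sec:bdd}

In this section $R$ is of finite type.

\subsection{Localization}

The functors $\Phi^\pm$ and $\Delta^\pm$ need not preserve boundedness, and ordinary truncation does not preserve the window. The following lemma corrects the truncation on the repelling locus. Recall that $r$ is the number of the $y_i$.

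\begin{lem}\label{lem:approx}
Let $D\in\Dm(B^-)$ satisfy $\wt\Gamma_-D>q$. For each $m$ there is a map $D\to D^{(m)}$, with $D^{(m)}\in\Db(B^-)$ and $\wt\Gamma_-D^{(m)}>q$, whose fibre has cohomology in degrees $\le r-m$. In weights $>q$ it is the truncation map $D\to\tau^{\ge-m}D$.
\end{lem}

\begin{proof}
Put $D'=\tau^{\ge-m}D$, $J=(\Gamma_-D')_{\le q}$ and $D^{(m)}=\cone(J\to D')$. By Lemma~\ref{lem:serre}, $J$ has finitely many weights and lies in $\Db(B^-)$. In particular it is $\mathbf y$-torsion, so $\Gamma_-D^{(m)}=\cone(J\to\Gamma_-D')$ has weights $>q$. The hypothesis on $D$ gives $J\cong(\Gamma_-\tau^{<-m}D)_{\le q}[1]$. Since $\Gamma_-$ raises cohomological degrees by at most $r$, the bound on the fibre follows.
\end{proof}

We also need a description of the Koszul complexes.

\begin{lem}\label{lem:koszul}
Each $K_n$ is a finite extension of modules $\Delta_i^-N_i$, with $i\ge0$ and $N_i\in\Dm(\bZ)$. If $R$ has bounded cohomology and $B^-$ has finite Tor-dimension over $F$, then $N_i\in\Db(\bZ)$.
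\end{lem}

\begin{proof}
The weights of $K_n=K_n\otimes\Gamma_+R$ are bounded above. Apply Lemma~\ref{lem:peel} repeatedly, from the top weight down to weight $0$. What remains has weights $<0$ and lies in $\G_{\ge0}$, so it is zero. At each step $N_i$ is a weight space of a module in $\Dm(R)$, or in $\Db(R)$ under the extra hypotheses.
\end{proof}

\begin{prop}\label{prop:loc}
Let $\ell\le\eta_-$. Assume that
\begin{enumerate}
\item[(a)] $\ell\le0$, or
\item[(b)] $B^-$ has finite Tor-dimension over $F$.
\end{enumerate}
Then $j_+^*:\Wb[p,q]\to\Db(\X\git+)$ is a Verdier localization. Its kernel is the thick subcategory generated by $\iota_*\cA^{-,\mathrm b}[p,q]$.
\end{prop}

\begin{proof}
We use a standard criterion \cite[\S10.2]{KaS}. Let $\mathcal V$ and $\mathcal N$ be full triangulated subcategories of $\mathcal T$. Suppose that every object of $\mathcal T$ has a map to an object of $\mathcal V$ with cone in $\mathcal N$, or that every object has such a map from an object of $\mathcal V$. Then $\mathcal V/(\mathcal V\cap\mathcal N)\simeq\mathcal T/\mathcal N$.

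Let $\mathcal V=\{M\in\Db(R):\wt\Gamma_-M>q\}$. By \eqref{eq:quot}, the first claim follows once we verify the criterion for both inclusions $\Wb[p,q]\subset\mathcal V\subset\Db(R)$, with $\mathcal N$ the $\mathbf x$-torsion objects.

\emph{Step 1.} Let $M\in\Db(R)$, and let $M'$ be the fibre of $M\to M\otimes K_n$. Then $M'$ is a finite extension of shifts of modules $M(-i)$ with $i\ge n$. The weights of $\Gamma_-M$ are bounded below, so $M'\in\mathcal V$ for $n\gg0$. The map $M'\to M$ has $\mathbf x$-torsion cone.

\emph{Step 2.} Let $M\in\mathcal V$, with $\wt\Gamma_+M\le i$ for some $i\ge p$. By Lemma~\ref{lem:serre} and descending induction, it is enough to find a map $M\to M'$ in $\mathcal V$, with $\mathbf x$-torsion cone, such that $\wt\Gamma_+M'<i$.

Put $D=\Delta_i^-\rho_iM$. By Lemmas~\ref{lem:serre} and~\ref{lem:peel} we have $\rho_iM\in\Db(\bZ)$, and \eqref{eq:key} gives $\wt\Gamma_-D>q$. In case (b), $D$ is bounded, and we take $M'=\cone(D\to M)$.

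In case (a) we have $i\ge p>q$. Since $M$ is bounded, the map $D\to M$ factors through $D^{(m)}$ for $m\gg0$. The module $D^{(m)}$ has weights $\le i$. For $m\gg0$ it agrees with $D$ in weight $i$, because $D_i=\rho_iM$ is bounded. Hence $D^{(m)}\to\Gamma_+M$ is an isomorphism in weights $\ge i$, and we take $M'=\cone(D^{(m)}\to M)$.

\emph{Step 3.} It remains to find the kernel. Write $S=S_{<p}$, and let $\mathcal B$ be the triangulated subcategory generated by $\iota_*\cA^{-,\mathrm b}[p,q]$. It lies in the kernel. Call an $R$-module \emph{good} if every map from it to an object of $\Db(R)$ factors through an object of $\mathcal B$.

Good modules are closed under extensions. Indeed, let $C'\to C\to C''$ be a triangle with good ends, and let $f:C\to N$ with $N\in\Db(R)$. There is a map $g:N\to N'$, with fibre in $\mathcal B$, such that $gf$ vanishes on $C'$. Then $gf$ factors through $C''$. So there is a map $h:N'\to N''$, with fibre in $\mathcal B$, such that $hgf=0$. Thus $f$ factors through the fibre of $hg$, which lies in $\mathcal B$.

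Next, $\iota_*D$ is good for every $D\in\cA^-[p,q]\cap\Dm(B^-)$. Consider the map $D=SD\to SD^{(m)}$. Its target lies in $\cA^-[p,q]$ by \eqref{eq:key}, and its fibre lies in degrees $\le r-m$. So it is enough to see that the target is bounded. In case (a), $D^{(m)}$ already has weights $<p$. In case (b), $SD^{(m)}$ is obtained from $D^{(m)}$ by finitely many applications of Lemma~\ref{lem:peel}, each of which preserves boundedness.

Finally, let $C\in\Wb[p,q]$ be $\mathbf x$-torsion. By \eqref{eq:colim}, the map $C\to C\otimes K_n$ is a split monomorphism for $n\gg0$. So $C=SC$ is a summand of $S(C\otimes K_n)$. By Lemma~\ref{lem:koszul}, the latter is a finite extension of modules $S(C\otimes\Delta_i^-N_i)$. Each $C\otimes\Delta_i^-N_i$ comes from $\Dm(B^-)$, and its $\Gamma_-$ has weights $>q$ because $\Delta_i^-N_i\in\G_{\ge0}$. By \eqref{eq:commute}, \eqref{eq:key} and the previous paragraph, $S(C\otimes\Delta_i^-N_i)$ is good. Hence the retraction $S(C\otimes K_n)\to C$ factors through $\mathcal B$, and $C$ is a summand of an object of $\mathcal B$.
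\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Apply Proposition~\ref{prop:loc} and its mirror to $\W[0,\ell-1]$. Both sides of the final equivalence are the quotient of $\Wb_\ell$ by the subcategory generated by the two kernels.
\end{proof}

\subsection{The Gorenstein case}

For $N\in\D(\bZ)$, define the $B^\pm$-module
\[
\nabla_i^\pm N=\uHom_F(\Gamma_\pm B^\pm,N)(-i).
\]

\begin{defin}\label{def:gor}
We say that $B^\pm$ is \emph{Gorenstein over $F$} if it has finite Tor-dimension over $F$, and $\nabla_0^\pm F\cong\Delta^\pm_{\pm\eta_\pm}\Omega$ in $\D(B^\pm)$ for some invertible $\Omega\in\D(\bZ)$.
\end{defin}

If $F=k$ and $B^\pm$ resolves a ring, this is the usual Gorenstein condition, by graded local duality.

\begin{prop}\label{prop:three}
Suppose that $B^-$ is Gorenstein over $F$. Let $\cU^-_{<0}$ and $\cU^-_{\ge0}$ be generated by the $\Delta_i^-\Db(\bZ)$ with $i<0$ and $i\ge0$ respectively. Then
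\[
\Db(R)=\langle\cU^-_{<0},\ \Wb_{\eta_-},\ \cU^-_{\ge0}\rangle .
\]
In particular $\cC^+\simeq\Wb_{\eta_-}$.
\end{prop}

\begin{proof}
Let $K'$ be the Koszul complex on $\mathbf y$. Each $B^-_i$ is a perfect $F$-module, so each weight space of $K'^\vee\otimes\Gamma_-B^-=K'^\vee\otimes B^-$ is perfect. Hence the natural map $\nabla_0^-F\otimes_FN\to\nabla_0^-N$ becomes an isomorphism after tensoring with $K'$. Its cone has weights bounded above, and tensoring with $K'$ preserves the top weight space. So the map is an isomorphism, and
\[
\nabla_i^-N\cong\Delta^-_{i-\eta_-}(\Omega\otimes_FN).
\]
Thus $\cU^-_{<0}$ is generated by the $\nabla_i^-\Db(\bZ)$ with $i<\eta_-$.

The functor $\nabla_i^-:\D(\bZ)\to\D(R)$ has the left adjoint $\lambda_iM=(\Gamma_-M\otimes B^-)_i$. By Lemma~\ref{lem:ext}, $\lambda_iM\cong(\Gamma_-M)_i$ whenever $\wt\Gamma_-M\ge i$.

Consider the map $\uHom_F(B^-,N)(-i)\to\nabla_i^-N$. Its cone is killed by $K'\otimes-$, hence by $\Gamma_-$. Its source has weights $\ge i$, so it is $\mathbf y$-torsion. Therefore $\Gamma_-\nabla_i^-N=\uHom_F(B^-,N)(-i)$. The counit $\lambda_i\nabla_i^-N\to N$ is then evaluation at $1$ on $R\Hom_F(F,N)$, which is an isomorphism. As in Lemma~\ref{lem:peel}, it follows that if $\wt\Gamma_-M\ge i$, then the fibre $M'$ of $M\to\nabla_i^-\lambda_iM$ satisfies $\wt\Gamma_-M'>i$.

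The functors $\rho_i$ with $i\ge0$ vanish on $\W_{\eta_-}$ and on $\cU^-_{<0}$. The functors $\lambda_i$ with $i<\eta_-$ vanish on $\W_{\eta_-}$. This gives semi-orthogonality.

Now let $M\in\Db(R)$. By Lemmas~\ref{lem:serre} and~\ref{lem:peel}, finitely many cones with objects of $\cU^-_{\ge0}$ achieve $\wt\Gamma_+M<0$. Finitely many fibres with objects of $\cU^-_{<0}$ then achieve $\wt\Gamma_-M\ge\eta_-$. These last objects have weights $<0$, so the first condition is kept. This gives generation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gor}]
Proposition~\ref{prop:three} and a twist of its mirror give $\cC^+\simeq\Wb_{\eta_-}$ and $\cC^-\simeq\Wb_{\eta_+}$. Since $B^+$ has finite Tor-dimension, Lemma~\ref{lem:serre} shows that the decompositions of Proposition~\ref{prop:step} restrict to bounded objects. Using them for $q=\eta_-,\dots,\eta_+-1$ gives the decomposition of $\cC^+$. The localization statement follows from \eqref{eq:quot}, because the objects of $\cU^-$ are $\mathbf x$-torsion.

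Suppose that $R$ has bounded cohomology, and let $P$ be perfect. By Lemma~\ref{lem:koszul}, $P\otimes K_n$ and $P\otimes K_n^\vee$ lie in $\cU^-$. Let $C\in\Db(R)$ be $\mathbf x$-torsion. By \eqref{eq:colim}, every map $P\to C$ factors through some $P\otimes K_n$, and every map $C\to P$ factors through some $P\otimes K_n^\vee$. So in $\cC^+$ the object $P$ is left and right orthogonal to the kernel of $j_+^*$. This is crepancy. The same arguments apply to $\cC^-$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:three}, applied to $B^-$ itself, shows that $\cA^{-,\mathrm b}$ is the quotient of $\Db(B^-)$ by the modules induced from $F$. In the Gorenstein case, the bounded correction terms are therefore generated by the relative graded singularity categories of the attracting and repelling loci.
\end{rem}

\section{Applications to flips and flops}\label{sec:app}

Let $Y=\Spec A$ be an affine $\Gm$-scheme of finite type with non-empty fixed locus. Let $R\to A$ be a graded Koszul--Tate resolution of finite type. Then $\D(\X\git\pm)=\D(Y\git\pm)$, and $\eta_\pm$ can be computed from $A$. Write $A$ as a quotient of $U=k[\mathbf x,\mathbf y,\mathbf z]$. Up to shift, its graded dualizing complex is $\omega_A=\uHom_U(A,\omega_U)$, where $\omega_U$ is the module of top differential forms.

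The next statement is a consequence of Yeung's duality between the two local cohomology complexes \cite{Ye1}. We include the short proof.

\begin{prop}\label{prop:num}
If $\omega_A$ is a shift of $A(-d)$, then $\eta_+-\eta_-=d$.
\end{prop}

\begin{proof}
Comparing monomial bases gives $\Gamma_-\omega_U\cong\uHom_{k[\mathbf z]}(\Gamma_+U,k[\mathbf z])$, up to shift. Since $A$ is perfect over $U$, applying $\uHom_U(A,-)$ gives $\Gamma_-\omega_A\cong\uHom_{k[\mathbf z]}(\Gamma_+A,k[\mathbf z])$, again up to shift. The weight spaces of $\Gamma_+A$ are perfect over $k[\mathbf z]$. So the lowest weight on the right is $\eta_+$, while on the left it is $\eta_-+d$.
\end{proof}

\begin{exa}[Complete intersections]
Let $R$ be the Koszul complex over $U$ on equations of weights $d_1,\dots,d_n$. The top weight space of $\Gamma_+R=\Gamma_+U\otimes_k\Lambda(\mathbf e)$ is a shift of $F$, and we find
\[
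\eta_+=\mu_+-\sum_{d_i>0}d_i,\qquad\eta_-=-\mu_-+\sum_{d_i<0}d_i,\qquad\delta=\mu_++\mu_--\sum_id_i .
\]
The cdgas $B^+$ and $B^-$ are Koszul complexes over $F[\mathbf x]$ and $F[\mathbf y]$. By self-duality of Koszul complexes they are Gorenstein over $F$. So all three theorems apply.
\end{exa}

\begin{exa}[The corrections are needed]\label{ex:flop}
Let $A=k[x_1,\dots,x_4,y_1,y_2]/(x_1x_2-x_3x_4)$, with the $x_i$ of weight $1$ and the $y_i$ of weight $-1$. Then $\eta_+=\eta_-=2$. The quotient $Y\git+$ is the total space of $\cO(-1,-1)^{\oplus2}$ over $\bP^+=\mathbb P^1\times\mathbb P^1$. The quotient $Y\git-$ is a bundle of three-dimensional quadric cones over $\mathbb P^1$. So this is a flop from a smooth fourfold to a singular one.

The perfect complexes on a variety have a strong generator if and only if the variety is regular \cite{Nee2}. Hence no triangulated equivalence $\Perf(Y\git+)\simeq\Perf(Y\git-)$ exists.

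Here $\cE^-=0$, so $\Perf(Y\git-)$ embeds in $\Db(Y\git+)$. The category $\cA^{+,\mathrm b}$ is generated by two line bundles, and Theorem~\ref{thm:bdd} with $\ell=2$ gives
\[
\Db(Y\git-)\simeq\Db(Y\git+)/\langle\cO_{\bP^+}(-1,-2),\ \cO_{\bP^+}(-2,-1)\rangle .
\]
\end{exa}

\begin{exa}[Products of cones]
Let $A=A'\otimes_kA''$, where $A'$ and $A''$ are homogeneous coordinate rings of projective schemes $V'$ and $V''$, graded positively and negatively. Resolving the factors separately gives $F=k$, $B^+\simeq A'$ and $B^-\simeq A''$. Then $Y\git+$ is a bundle over $\bP^+=V'$ whose fibre is the cone over $V''$, and symmetrically for $Y\git-$.

Theorem~\ref{thm:bdd} applies for all $\ell\le\min(\eta_+,\eta_-)$, whatever $V'$ and $V''$ are. Theorem~\ref{thm:gor} applies when $A'$ and $A''$ are Gorenstein. For example, take the Pl\"ucker embeddings of $\operatorname{Gr}(s,n)$ and $\operatorname{Gr}(t,n)$, with $2\le s,t\le n-2$ and $n\geq5$. Then $Y$ is not a complete intersection, $\eta_\pm=n$, and $\cC^+\simeq\cC^-$. Both correction terms are non-zero, since the Grothendieck groups of these Grassmannians have rank greater than $n$.
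\end{exa}

\end{document}
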